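\documentclass[prd,preprint,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-1}
\newcommand{\C}{{\cal C}}
\newcommand{\Ric}{{\cal R}}
\newcommand{\A}{{\cal A}}
\newcommand{\x}{{\bf x}}

\begin{document}

\title{Compaction functions for primordial black hole formation on arbitrary closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada, Yoo and Koga showed that, in spherical symmetry, the Shibata-Sasaki compaction function is proportional to the ratio of the mass excess to the areal radius in the comoving slice. We calculate this ratio, in terms of the Hawking mass, for any closed surface in a long-wavelength solution without symmetry, in any slicing compatible with the gradient expansion and for any barotropic equation of state. The Shibata-Sasaki function is then replaced by a Willmore functional, which we maximise over all closed surfaces. For every spherically symmetric profile, we prove that the supremum equals the maximum of the Shibata-Sasaki function whenever the latter is at least $1/4$, and that $1/4$ cannot be lowered. This covers the range of thresholds reported for radiation. The proof needs no assumption on the sign of the curvature and also gives an explicit bound without symmetry, in which nonsphericity enters only quadratically. We also obtain a sharp bound for clusters of peaks.
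\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Black holes may have been produced in the early Universe by the collapse of large primordial fluctuations~\cite{Hawking71,Carr75}. They are candidates for dark matter, and limits on their abundance probe scales that are otherwise inaccessible~\cite{CKSY}. Since this abundance is very sensitive to the formation threshold, we need to understand the quantity in terms of which the threshold is stated.

The standard choice is the maximum of the compaction function $\C_{\rm SS}(r)$ of Shibata and Sasaki~\cite{SS,HYNK}. For radiation, spherically symmetric simulations give thresholds between about $3/10$ and $1/2$ in this normalisation, depending on the profile~\cite{Musco,EGS}. See Ref.~\cite{MR} for a recent calibration.

Harada, Yoo and Koga~\cite{HYK} clarified what this function is. For the equation of state $p=(\Gamma-1)\rho$, the ratio of the mass excess $\delta M$ to the areal radius $R$ equals $[3\Gamma/(3\Gamma+2)]\C_{\rm SS}$ in the comoving slice, whereas it contains the second derivative of the curvature perturbation in the other standard slices. Harada, Iizuka, Koga and Yoo~\cite{HIKY} then identified $\C_{\rm SS}$ with the compactness of the static geometry left after removing the scale factor. Both works assume spherical symmetry. Recently, Escriv\`a~\cite{Escriva} defined $\delta M/R$ for nonspherical perturbations through the Hawking mass and evaluated it on coordinate spheres in the comoving slice. He found numerically that its maximum over centres and radii indicates black hole formation for two neighbouring peaks.

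All of these results refer to a preferred family of spheres. This leaves open what the mass excess is on other surfaces, and whether they can be more compact than the spheres. The second question arises even for a spherically symmetric perturbation, since a symmetric variational problem need not have a symmetric solution.

In this paper, we address both questions. We first obtain $\delta M/R$ for an arbitrary closed surface, spatial geometry and slicing, in Eq.~(\ref{eq:main}). The role of $\C_{\rm SS}$ is played there by a functional $\C[\Sigma]$ of the surface. We then bound this functional on all surfaces at once. For spherically symmetric perturbations, the result is
\begin{equation}
\sup_r\C_{\rm SS}(r)\le\sup_\Sigma\C[\Sigma]\le\max\left\{\sup_r\C_{\rm SS}(r),\ \frac14\right\},
\label{eq:dichotomy}
\end{equation}
with no condition on the profile and with an optimal constant $1/4$.

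Mathematically, this is a Willmore-type inequality. A sharp inequality of this type is known for nonnegative Ricci curvature~\cite{AFM}. It does not apply to localised perturbations, because an asymptotically Euclidean space of nonnegative Ricci curvature is flat. For perturbations of Euclidean space, the existence of minimising spheres has been studied in Ref.~\cite{MS}. Our proof uses the contact-set method of Alexandrov, Bakelman and Pucci, reviewed in Ref.~\cite{Brendle}. The new ingredient is a family of barrier surfaces which makes curvature assumptions unnecessary.

We fix the setting in Sec.~\ref{sec:pre} and calculate the mass excess in Sec.~\ref{sec:mass}. The general bound is proved in Sec.~\ref{sec:bound}. It is applied to spherical profiles in Sec.~\ref{sec:sph}, while Sec.~\ref{sec:nonsph} treats nonspherical ones. We summarise in Sec.~\ref{sec:sum}. Throughout, $G=c=1$ and the signature is $(-,+,+,+)$.

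\section{Preliminaries}\label{sec:pre}

The background is a flat Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) spacetime with scale factor $a(t)$, $a(0)=0$, Hubble parameter $H>0$ and density $\rho_b=3H^2/(8\pi)$. We assume $\dot H<0$. For a perturbation of comoving scale $1/k$, we put $\epsilon=k/(aH)$. In the normal coordinates, the line element is
\begin{equation}
ds^2=-\alpha^2dt^2+g_{ij}dx^idx^j .
\end{equation}
We write $\Theta_{ij}=\partial_tg_{ij}/(2\alpha)$ for the expansion tensor of the slice, which is minus its extrinsic curvature. The long-wavelength solutions~\cite{SS,HYNK,Comer} are the growing modes with
\begin{equation}
g_{ij}=a^2[\gamma_{ij}(\x)+O(\epsilon^2)],\qquad
\Theta^i_{~j}=H[\delta^i_j+O(\epsilon^2)],\qquad
\alpha-1=O(\epsilon^2),
\end{equation}
and $\delta:=\rho/\rho_b-1=O(\epsilon^2)$, where each spatial derivative costs one power of $\epsilon$. We call $\gamma_{ij}$ the seed metric and denote its Ricci tensor and scalar by $\Ric_{ij}$ and $\Ric$.

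The seed is arbitrary unless stated otherwise. For a curvature perturbation, it is conformally flat,
\begin{equation}
\gamma_{ij}=e^{2\zeta(\x)}\delta_{ij},
\label{eq:cf}
\end{equation}
where $\zeta$ is a smooth function on $\mathbb R^3$, equal to $2\ln\Psi$ in the notation of Ref.~\cite{HYK}. For $\zeta=\zeta(r)$, the Shibata-Sasaki function is~\cite{HYNK}
\begin{equation}
\C_{\rm SS}(r)=\frac12\left[1-(1+r\zeta')^2\right].
\end{equation}

We allow for an anisotropic stress of the form
\begin{equation}
8\pi\Pi^i_{~j}=\varpi(t)a^{-2}[\Ric^i_{~j}]^{\rm TF}+O(\epsilon^4H^2),
\label{eq:Pi}
\end{equation}
where TF denotes the trace-free part. This is the only form available at this order to a stress that is built locally and covariantly from the seed. A barotropic perfect fluid has $\varpi=0$. We assume that a comoving slicing, in which the momentum density vanishes, exists, as it does for the growing modes of such a fluid.

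By a surface $\Sigma$, we mean a smooth, closed, connected, embedded and orientable surface in a slice. If its physical area is $4\pi R^2$, its Hawking mass~\cite{Hawking68} is
\begin{equation}
M=\frac R2\left[1+\frac1{16\pi}\oint_\Sigma(P^2-4h_{\rm phys}^2)\,dA_{\rm phys}\right].
\label{eq:Hawking}
\end{equation}
Here, $P$ is the trace of $\Theta_{ij}$ over the tangent plane of $\Sigma$, and the mean curvature $h_{\rm phys}$ is the \emph{average} of the two principal curvatures in the slice. On a sphere of symmetry, $M$ is the Misner-Sharp mass. Following Refs.~\cite{HYK,Escriva}, we subtract the mass of the background sphere of equal area:
\begin{equation}
\delta M:=M-\frac12H^2R^3 .
\end{equation}

Next, let $h$, $\mathring A_{ij}$ and $dA$ be the mean curvature, trace-free second fundamental form and area element of $\Sigma$ in the seed metric, and let $\mathsf g$ be its genus. We define
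\begin{equation}
\C[\Sigma]:=\frac12\left(1-\frac1{4\pi}\oint_\Sigma h^2dA\right),\qquad
{\cal D}[\Sigma]:=\frac1{16\pi}\oint_\Sigma|\mathring A|^2dA-\frac{\mathsf g}2 ,
\end{equation}
and
\begin{equation}
\C_*:=\sup_\Sigma\C[\Sigma].
\end{equation}
The functional $\C$ extends the conformal compactness of Ref.~\cite{HIKY} to general surfaces. The number $\C_*$ depends only on the seed geometry and needs no choice of centre or coordinates.

For the seed (\ref{eq:cf}), we have $h=e^{-\zeta}(h_0+\partial_n\zeta)$, where $h_0$ is the Euclidean mean curvature and $n$ is the Euclidean unit normal. With the Euclidean area element $dA_0$, this gives
\begin{equation}
\C[\Sigma]=\frac12\left[1-\frac1{4\pi}\oint_\Sigma(h_0+\partial_n\zeta)^2dA_0\right].
\label{eq:Ccf}
\end{equation}
On a sphere of symmetry, this is $\C_{\rm SS}(r)$. We will use Willmore's inequality~\cite{Willmore}: $\oint h_0^2dA_0\ge4\pi$, with equality only for round spheres.

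The weak equality $\approx$ means equality up to $O(\epsilon^2)$ for a fixed surface. We always take $\epsilon\to0$ before the supremum over surfaces. Section~\ref{sec:mass} relies on the gradient expansion in the same sense as Ref.~\cite{HYK}, while all the bounds on $\C$ are exact statements about the seed.

\section{Mass excess without spherical symmetry}\label{sec:mass}

Let us begin with the comoving slice. We write $\Theta=\Theta^i_{~i}$ and $\sigma^i_{~j}=[\Theta^i_{~j}]^{\rm TF}$, and denote the covariant derivative of $g_{ij}$ by $D_i$. The Einstein equation gives
\begin{eqnarray}
{}^{(3)}\!R+\tfrac23\Theta^2-\sigma^i_{~j}\sigma^j_{~i}&=&16\pi\rho,\label{eq:ham}\\
D_j\sigma^j_{~i}&=&\tfrac23D_i\Theta,\label{eq:mom}\\
\alpha^{-1}\partial_t\sigma^i_{~j}+\Theta\sigma^i_{~j}&=&-\left[{}^{(3)}\!R^i_{~j}-\alpha^{-1}D^iD_j\alpha\right]^{\rm TF}+8\pi\Pi^i_{~j}.\label{eq:ev}
\end{eqnarray}
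The term $D^iD_j\alpha$ is $O(\epsilon^4H^2)$. The growing solution of Eq.~(\ref{eq:ev}) is therefore, to leading order,
\begin{equation}
\sigma^i_{~j}=-I[\Ric^i_{~j}]^{\rm TF},\qquad I(t):=\frac1{a^3}\int_0^t(1-\varpi)a\,dt' ,
\end{equation}
where the integral is assumed to converge.

By the contracted Bianchi identity, the divergence of $[\Ric^j_{~i}]^{\rm TF}$ is $\partial_i\Ric/6$. Equation~(\ref{eq:mom}) then gives $\Theta=3H-I\Ric/4$ up to a function of $t$. This function only specifies which background slice is compared with a given slice. We set it to zero, so that $\delta$ vanishes where the seed is flat. Using also Eq.~(\ref{eq:ham}), we obtain
\begin{equation}
\Theta^i_{~j}=H\delta^i_j-I\left(\Ric^i_{~j}-\frac14\Ric\delta^i_j\right)+O(\epsilon^4H),\qquad
\delta_{\rm com}=\frac{F\Ric}{6a^2H^2}+O(\epsilon^4),
\label{eq:com}
\end{equation}
where
\begin{equation}
F(t):=1-a^2HI=1-\frac Ha\int_0^t(1-\varpi)a\,dt' .
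\end{equation}
Expansions of this kind for a general seed are standard~\cite{Comer}.

For a perfect fluid, we have $0<F<1$, because $0<H\int_0^ta\,dt'<\int_0^tHa\,dt'=a$. In this case, $F$ is the time-dependent factor known in spherical symmetry~\cite{MJY}, and it equals $3\Gamma/(3\Gamma+2)$ for constant $\Gamma$. If $\varpi\ne0$, we assume $0<F\le1$ whenever we state an inequality for $\delta M$.

Any other slicing compatible with the expansion is reached by a time shift $t_{\rm com}=t+T(t,\x)$ with $HT=O(\epsilon^2)$. The shift leaves the seed unchanged and changes the density by $\dot\rho_bT$ to leading order, so that $\delta-\delta_{\rm com}=2\dot HT/H$. It changes $\Theta^i_{~j}$ by $\dot HT\delta^i_j$ plus terms with at least two spatial derivatives of $T$ and $\alpha$, which are $O(\epsilon^4H)$ or smaller. Thus, in a general slice,
\begin{equation}
\Theta^i_{~j}=H\left[1+\frac12(\delta-\delta_{\rm com})\right]\delta^i_j-I\left(\Ric^i_{~j}-\frac14\Ric\delta^i_j\right)+O(\epsilon^4H).
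\label{eq:gen}
\end{equation}

The last tensor is the Schouten tensor of the seed. Its trace over the tangent plane of $\Sigma$ is the sectional curvature $\kappa$ of that plane. Hence,
\begin{equation}
P^2-4H^2=4H^2(\delta-\delta_{\rm com})-4HI\kappa+O(\epsilon^4H^2).
\end{equation}
We substitute this into Eq.~(\ref{eq:Hawking}). The term $4H^2$ cancels the background mass exactly. Since $dA_{\rm phys}=a^2[1+O(\epsilon^2)]dA$, we are left with
\begin{equation}
\frac{\delta M}R\approx\C[\Sigma]-\frac{1-F}{8\pi}\oint_\Sigma\kappa\,dA+\frac{a^2H^2}{8\pi}\oint_\Sigma(\delta-\delta_{\rm com})\,dA .
\end{equation}
By the Gauss equation, the intrinsic curvature of $\Sigma$ is $\kappa+h^2-|\mathring A|^2/2$. The Gauss-Bonnet theorem then gives $\oint\kappa\,dA=8\pi(\C+{\cal D})$. We conclude that, \emph{for every seed, surface and slicing,}
\begin{equation}
\frac{\delta M}R\approx F\,\C[\Sigma]-(1-F)\,{\cal D}[\Sigma]+\frac{a^2H^2}{8\pi}\oint_\Sigma(\delta-\delta_{\rm com})\,dA .
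\label{eq:main}
\end{equation}
A change of threading within this scheme displaces $\Sigma$ by a relative amount $O(\epsilon^2)$ and does not affect the result.

For a conformally flat seed, ${\cal D}$ can be evaluated in flat space, because $|\mathring A|^2dA$ is conformally invariant. There, $\kappa=0$ implies
\begin{equation}
{\cal D}[\Sigma]=\frac12\left(\frac1{4\pi}\oint_\Sigma h_0^2dA_0-1\right)\ge0 .
\end{equation}
Therefore, in the limit $\epsilon\to0$,
\begin{equation}
\left(\frac{\delta M}R\right)_{\rm com}\le F\,\C[\Sigma],
\label{eq:comineq}
\end{equation}
with equality if $\Sigma$ is a Euclidean round sphere and, for $F<1$, only then. On round spheres with constant $\Gamma$, the equality is Eq.~(2.5) of Ref.~\cite{Escriva}, where the ratio is defined with an additional factor of 2. In spherical symmetry, it is the main result of Ref.~\cite{HYK}. Equations~(\ref{eq:Ccf}) and (\ref{eq:main}) show that, on \emph{any} surface, the comoving ratio involves $\zeta$ only through its first normal derivative.

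To see that this property singles out the comoving slice, consider the slicings with $\delta=\lambda(t)\Ric/(6a^2H^2)$ at leading order. The constant-mean-curvature, uniform-density and comoving slices have $\lambda=1$, $0$ and $F$, respectively. For constant $\Gamma$, the geodesic slice has $\lambda=3\Gamma/(9\Gamma-4)$~\cite{HYK}. The last term of Eq.~(\ref{eq:main}) becomes
\begin{equation}
\frac{\lambda-F}{48\pi}\oint_\Sigma\Ric\,dA ,
\end{equation}
which reproduces the expressions for all four slices in Ref.~\cite{HYK}.

For $\lambda\neq F$, we can use the density spike of Ref.~\cite{HYK} in the form $\zeta_m(r)=m^{-3/2}\phi(m(r-1))$. Here, $\phi$ is smooth and supported in $(-1,1)$, with $\phi(0)=\phi'(0)=0$ and $\phi''(0)=-{\rm sgn}(\lambda-F)$. On the sphere $r=1$, we have $\C={\cal D}=0$ and $\Ric=-4\zeta_m''$, so that $\delta M/R\approx|\lambda-F|\sqrt m/3$. This diverges as $m\to\infty$, although $\zeta_m$ and $\zeta_m'$ tend to zero uniformly. For $\lambda=F$, on the other hand, the ratio never exceeds $F/2$. Thus, the comoving slice is the only member of the family in which the ratio is bounded above over all curvature perturbations and surfaces.

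\section{Upper bound on the compaction function}\label{sec:bound}

From now on, the seed is conformally flat. We choose any point as the origin and split the gradient of $\zeta$ into radial and angular parts by defining
\begin{equation}
b:=1+\x\cdot\nabla\zeta,\qquad\tau:=|\x\times\nabla\zeta| .
\end{equation}
We will prove the following statement. \emph{Let $0<\beta<1/\sqrt2$, and suppose that}
\begin{equation}
b\ge\beta\left(1+\frac{\tau^2}{1-2\beta^2}\right)
\label{eq:hyp}
\end{equation}
\emph{at every point of a surface $\Sigma$. Then,}
\begin{equation}
\C[\Sigma]\le\frac12(1-\beta^2).
\label{eq:bound}
\end{equation}
The idea is to touch $\Sigma$ from outside with a family of barriers labelled by the unit sphere, and to measure the area of that sphere through the points of contact.

We work on the cylinder $\mathbb R\times S^2$ with $z=\ln r$, $\hat\x=\x/r$ and the metric $\hat g=dz^2+d\Omega^2$. In the rest of this section, all normals, gradients and angles refer to $\hat g$. The seed is $\gamma=e^{2w}\hat g$ with $w=\zeta+z$. Thus, $\partial_zw=b$, the angular gradient of $w$ has length $\tau$, and
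\begin{equation}
h^2dA=(\hat h+\partial_nw)^2d\hat A ,
\label{eq:conf}
\end{equation}
where $\hat h$ is the mean curvature with respect to the unit normal $n$.

Let us first construct the barriers. We define an increasing function $\vartheta(\chi)$ on $[0,\pi]$ by
\begin{equation}
\sin\frac\vartheta2=\beta\sin\frac\chi2 .
\label{eq:tilt}
\end{equation}
Its maximum $\vartheta_{\max}=2\arcsin\beta$ is less than $\pi/2$, which is where $\beta<1/\sqrt2$ is needed. For $\nu\in S^2$, let $\chi$ be the angle between $\hat\x$ and $\nu$, and put
\begin{equation}
\varphi_\nu:=z-\int_0^\chi\tan\vartheta(\chi')\,d\chi' .
\end{equation}
This function is continuous. It is smooth for $\chi<\pi$, including $\chi=0$, because the integral is a smooth even function of $\chi$. The barriers are its level sets, whose unit normal is
\begin{equation}
n_\nu=\cos\vartheta\,\partial_z-\sin\vartheta\,\nabla\chi .
\end{equation}

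We next show that, at points of $\Sigma$ with $\chi<\pi$, the barriers have nonnegative mean curvature in the seed metric. With $y:=\cos(\chi/2)/\cos(\vartheta/2)\in(0,1]$, Eq.~(\ref{eq:tilt}) implies
\begin{equation}
\vartheta'=\beta y,\qquad\frac{\sin\vartheta}{\sin\chi}=\frac\beta y,\qquad1+\cos\chi=y^2(1+\cos\vartheta).
\end{equation}
The mean curvature $\hat h_\nu$ of a barrier is then given by
\begin{equation}
2\hat h_\nu={\rm div}\,n_\nu=-\vartheta'\cos\vartheta-\sin\vartheta\cot\chi=-2\beta y\cos\vartheta+\beta\left(\frac1y-y\right).
\end{equation}
Put $S:=\sin(\vartheta/2)\le\beta$. We use $2(1-y)\ge1-y^2$, $1/y-y\ge1-y^2$ and
\begin{equation}
(1-y^2)(1+\cos\vartheta)=\cos\vartheta-\cos\chi=\frac{2(1-\beta^2)}{\beta^2}S^2
\end{equation}
to obtain $\hat h_\nu\ge-\beta\cos\vartheta+(1-\beta^2)S^2/\beta$. Since $\partial_{n_\nu}w\ge b\cos\vartheta-\tau\sin\vartheta$, it follows that
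\begin{eqnarray}
\hat h_\nu+\partial_{n_\nu}w&\ge&(b-\beta)\cos\vartheta+\frac{1-\beta^2}\beta S^2-2\tau S\sqrt{1-S^2}\label{eq:strict}\\
&\ge&(b-\beta)\cos\vartheta-\frac{\beta\tau^2(1-S^2)}{1-\beta^2}\nonumber\\
&\ge&\left(b-\beta-\frac{\beta\tau^2}{1-2\beta^2}\right)\cos\vartheta\ \ge\ 0 .\label{eq:convex}
\end{eqnarray}
The second line follows by completing the square. The third uses $\cos\vartheta=1-2S^2$, the inequality $(1-S^2)/(1-2S^2)\le(1-\beta^2)/(1-2\beta^2)$ and Eq.~(\ref{eq:hyp}).

Now we touch $\Sigma$ with the barriers. For each $\nu$, the function $\varphi_\nu$ attains its maximum on $\Sigma$ at some point $p$. This point is not the origin, where $\varphi_\nu\to-\infty$. Nor can it have $\chi=\pi$. Indeed, near $\chi=\pi$,
\begin{equation}
\varphi_\nu={\rm const}+z+(\pi-\chi)\tan\vartheta_{\max}+O((\pi-\chi)^2).
\end{equation}
Any tangent plane contains a vector with nonzero angular part and nonnegative $z$ component, and $\varphi_\nu$ would strictly increase along such a vector.

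Hence, $\varphi_\nu$ is smooth near $p$, and $n=n_\nu(p)$ is normal to $\Sigma$. Let $\A=\nabla n$ and $\A_\nu=\nabla n_\nu$ be the shape operators of $\Sigma$ and of the barrier on their common tangent plane. The Hessian of $\varphi_\nu|_\Sigma$ at $p$ is $|\nabla\varphi_\nu|(\A_\nu-\A)$, so $\A-\A_\nu$ is positive semidefinite. In particular, $\hat h-\hat h_\nu\ge0$. The inequality of arithmetic and geometric means and Eq.~(\ref{eq:convex}) then give
\begin{equation}
0\le\det(\A-\A_\nu)\le(\hat h-\hat h_\nu)^2\le(\hat h+\partial_nw)^2 .
\label{eq:det}
\end{equation}

It remains to relate this determinant to the area swept out by $\nu$. For a fixed point $p$, consider the map $\Phi_p:\nu\mapsto n_\nu(p)$. In polar coordinates centred on $\hat\x$ and on $\partial_z$, it sends the polar angle $\chi$ to $\vartheta(\chi)$ and preserves the azimuth. It is a diffeomorphism from $S^2\setminus\{-\hat\x\}$ onto the cap $\vartheta<\vartheta_{\max}$ of unit vectors, and it depends smoothly on $p$. Since Eq.~(\ref{eq:tilt}) reads $1-\cos\vartheta=\beta^2(1-\cos\chi)$, its Jacobian is the constant $\beta^2$.

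Let $U$ be the open subset of $\Sigma\setminus\{0\}$ on which one of the two unit normals, denoted by $n$, lies in this cap. We define a smooth map $N:U\to S^2$ by $N(p):=\Phi_p^{-1}(n(p))$. Differentiating the identity $n(p)=n_{N(p)}(p)$ along $\Sigma$, we find $\A-\A_{N(p)}=d\Phi_p\circ dN$, and therefore
\begin{equation}
|\det(\A-\A_{N(p)})|=\beta^2\,|\det dN| .
\end{equation}
Let $Z$ be the relatively closed set of points $p\in U$ at which $\varphi_{N(p)}$ attains its maximum on $\Sigma$. We have shown that $N(Z)=S^2$. The area formula and Eqs.~(\ref{eq:det}) and (\ref{eq:conf}) now yield
\begin{equation}
4\pi\beta^2\le\int_Z\beta^2|\det dN|\,d\hat A\le\int_Z(\hat h+\partial_nw)^2d\hat A\le\oint_\Sigma h^2dA .
\label{eq:chain}
\end{equation}
This proves Eq.~(\ref{eq:bound}). We have not restricted the topology of $\Sigma$ or assumed that it encloses the origin.

\section{Maximum of the Shibata-Sasaki compaction function}\label{sec:sph}

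Let $\zeta=\zeta(r)$ be any smooth spherically symmetric profile, and put $\C_{\max}:=\sup_r\C_{\rm SS}(r)$. The spheres of symmetry show that $\C_*\ge\C_{\max}$. If $\C_{\max}=1/2$, then $\C_*=1/2$, because $\C\le1/2$ by definition.

Suppose that $\C_{\max}<1/2$. Then $b=1+r\zeta'$ has no zero. Since $b(0)=1$, we have $b\ge b_0:=\sqrt{1-2\C_{\max}}$ everywhere, while $\tau=0$. If $b_0<1/\sqrt2$, Eq.~(\ref{eq:bound}) with $\beta=b_0$ gives $\C_*\le\C_{\max}$. If $b_0\ge1/\sqrt2$, we let $\beta\to1/\sqrt2$ and obtain $\C_*\le1/4$. This proves Eq.~(\ref{eq:dichotomy}).

Equation~(\ref{eq:comineq}) is an equality on the spheres of symmetry, so the result carries over to the mass excess. That is, \emph{for every spherically symmetric profile with $\C_{\max}\ge1/4$,}
\begin{equation}
\C_*=\C_{\max},\qquad\sup_\Sigma\,\lim_{\epsilon\to0}\left(\frac{\delta M}R\right)_{\rm com}=F\,\C_{\max}.
\label{eq:sph}
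\end{equation}
For $1/4<\C_{\max}<1/2$, the only surfaces that attain the supremum are the spheres of symmetry on which $\C_{\rm SS}=\C_{\max}$. We relegate the proof of this fact to Appendix~\ref{app:eq}.

The thresholds reported for radiation have $\C_{\max}\gtrsim3/10$, so Eq.~(\ref{eq:sph}) applies to them. The number used in these criteria therefore gives the largest comoving ratio $\delta M/R$ of any closed surface. No displacement, deformation or change of topology of the surface can increase it, even if the profile has thin shells or deep underdense regions.

The constant $1/4$ is optimal. In Appendix~\ref{app:void}, we construct, for each $c\in[0,1/4)$, a compactly supported profile with $\C_{\max}=c$ that has an off-centre round sphere with $\C$ arbitrarily close to $1/4$. Both equalities in Eq.~(\ref{eq:sph}) fail for it.

In particular, a void with $\C_{\rm SS}\le0$ everywhere can contain surfaces of positive compaction, and the least upper bound of $\C_*$ over all such voids is exactly $1/4$. Deep voids have been found numerically to form black holes~\cite{JY}, although we do not claim that these surfaces explain that process.

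\section{Nonspherical peaks and clusters of peaks}\label{sec:nonsph}

Let us now drop the symmetry. We put $b_0:=\inf b$, $\tau_0:=\sup\tau$ and $\C_0:=(1-b_0^2)/2$, and suppose that $0<b_0<1/\sqrt2$ and $\tau_0<\infty$. We choose $\beta=b_0/(1+e)$ with $e:=\tau_0^2/(1-2b_0^2)$. Since $\beta\le b_0$, Eq.~(\ref{eq:hyp}) holds everywhere. Using $(1+e)^{-2}\ge1-2e$ and $1-2b_0^2=4\C_0-1$ in Eq.~(\ref{eq:bound}), we obtain
\begin{equation}
\C_*\le\C_0+\frac{b_0^2\,\tau_0^2}{4\C_0-1}.
\label{eq:nonsph}
\end{equation}
Thus, two extrema of the first derivatives of $\zeta$ control all surfaces, and the angular derivatives enter only quadratically.

As an example, consider an ellipsoidal peak $\zeta(\x)=\zeta_0(|B\x|)$. Here, $\zeta_0$ is a smooth spherical profile and $B$ is an invertible matrix whose largest and smallest singular values have the ratio $q$. Let $s(\varrho):=-\varrho\zeta_0'(\varrho)$ take its maximum $s_0\in(1-1/\sqrt2,1)$ at $\varrho_m$, and assume $|s|\le s_0$. Then,
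\begin{equation}
\nabla\zeta=-s(|B\x|)\frac{B^TB\x}{|B\x|^2},\qquad b=1-s(|B\x|),
\end{equation}
so that $\C_0$ is the maximum of $\C_{\rm SS}$ for $\zeta_0$. By the Kantorovich inequality, the angle between $\x$ and $B^TB\x$ has cosine at least $2q/(1+q^2)$. This gives $\tau_0\le s_0(q-q^{-1})/2$.

For a lower bound, we take the centred sphere on which $|B\x|$ ranges over the interval $J=[\varrho_m/\sqrt q,\varrho_m\sqrt q]$. By Eq.~(\ref{eq:Ccf}), its compaction is the angular average of $\C_{\rm SS}(|B\x|)$. Hence,
\begin{equation}
\min_J\C_{\rm SS}\le\C_*\le\C_0+\frac{s_0^2(1-s_0)^2}{4(4\C_0-1)}\left(q-\frac1q\right)^2 .
\end{equation}
Both sides equal $\C_0+O((q-1)^2)$. For instance, $\C_0=0.4$ and $q=3/2$ give $\C_*<0.418$ for any such radial profile.

A different argument applies to a cluster of peaks,
\begin{equation}
\zeta(\x)=\sum_i\zeta_i(r_i),\qquad r_i:=|\x-\x_i| ,
\end{equation}
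with finitely many smooth spherical components and arbitrary centres $\x_i$. Suppose that $s_i:=-r_i\zeta_i'$ satisfies $-3\mu_i\le s_i\le\mu_i$ for constants $\mu_i\ge0$ with $\mu:=\sum_i\mu_i\le1$.

We return to Euclidean notation. By continuity of $\C$ under translations, we may assume that $\Sigma$ avoids the centres. With $u_i:=n\cdot(\x-\x_i)/r_i^2$, we have $\partial_n\zeta=-\sum_is_iu_i$. The tangential divergence of $(\x-\x_i)/r_i^2$ on $\Sigma$ is $2u_i^2$, so the divergence theorem gives
\begin{equation}
\oint_\Sigma u_i^2dA_0=\oint_\Sigma h_0u_i\,dA_0 .
\label{eq:Simon}
\end{equation}
This is the identity behind the Li-Yau inequality in Simon's form~\cite{LY,Simon}. Moreover, we have pointwise
\begin{equation}
s_ih_0u_i\le\mu_i(h_0^2-h_0u_i+u_i^2),
\end{equation}
because the expression in parentheses is at least $h_0u_i$ and also at least $-3h_0u_i$. Integrating, using Eq.~(\ref{eq:Simon}) and summing over $i$, we find
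\begin{equation}
\oint_\Sigma h_0(h_0+\partial_n\zeta)\,dA_0\ge(1-\mu)\oint_\Sigma h_0^2dA_0 .
\end{equation}
The Cauchy-Schwarz and Willmore inequalities then give $\oint(h_0+\partial_n\zeta)^2dA_0\ge4\pi(1-\mu)^2$, that is,
\begin{equation}
\C_*\le\mu-\frac12\mu^2 .
\label{eq:cluster}
\end{equation}

Equality holds if the components are concentric and all the $s_i$ reach $\mu_i$ at a common radius. Thus, no arrangement of the peaks is more compact than their concentric superposition with matched radii. For a single component, Eq.~(\ref{eq:cluster}) also extends Eq.~(\ref{eq:sph}) to $\C_{\max}<1/4$, provided that $\sup r\zeta'\le3\sup(-r\zeta')$. This includes all monotonically decreasing profiles.

\section{Summary}\label{sec:sum}

We have extended the relation between the Shibata-Sasaki compaction function and the mass excess to arbitrary closed surfaces, seed metrics and long-wavelength slicings, allowing for a time-dependent equation of state and an anisotropic stress. The relation holds because the perturbation of the extrinsic curvature of the comoving slice is proportional to the Schouten tensor of the seed.

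We have also proved that, for a spherically symmetric profile, the maximum of the Shibata-Sasaki function is the largest compaction of any closed surface as soon as it reaches the optimal value $1/4$. The supremum $\C_*$ is therefore a coordinate-independent extension of the usual threshold variable, and Eqs.~(\ref{eq:nonsph}) and (\ref{eq:cluster}) bound it without symmetry.

These results concern the super-horizon data and do not determine whether a given perturbation collapses. How well $\C_*$ predicts the collapse of nonspherical perturbations, and whether the coefficient of $\tau_0^2$ in Eq.~(\ref{eq:nonsph}) can be improved, remain open.

\appendix

\section{Surfaces of maximum compaction}\label{app:eq}

Let $\zeta=\zeta(r)$ and $1/4<\C_{\max}<1/2$, and suppose that $\C[\Sigma]=\C_{\max}$. Then all the inequalities in Eq.~(\ref{eq:chain}) are equalities for $\beta=b_0$. Since $\tau=0$ and $b\ge\beta$, the right-hand side of Eq.~(\ref{eq:strict}) is positive wherever $\vartheta>0$. The last inequality in Eq.~(\ref{eq:det}) is strict at such points. Hence, the subset of $Z$ with $\vartheta>0$ has zero area, and so does its image under the smooth map $N$.

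It follows that, for almost every $\nu$, the maximum $m(\nu):=\max_\Sigma\varphi_\nu$ is attained at a point with $\chi=0$, namely $p=e^{m(\nu)}\nu$. The function $m$ is Lipschitz, because the $\varphi_\nu$ are uniformly Lipschitz in $\nu$. For all $\nu'$, we have $m(\nu')\ge\varphi_{\nu'}(p)$, with equality at $\nu'=\nu$. The right-hand side is stationary there, since $\tan\vartheta(0)=0$. Thus, the gradient of $m$ vanishes almost everywhere, and $m$ is constant.

The surface $\Sigma$ therefore contains a dense subset of the sphere $r=e^m$, and hence the whole sphere. Being connected and embedded, it coincides with this sphere, on which $\C_{\rm SS}=\C[\Sigma]=\C_{\max}$.

\section{Optimality of the constant $1/4$}\label{app:void}

Let $\Sigma$ be the Euclidean unit sphere centred at a distance $D>1$ from the origin. On it,
\begin{equation}
h_0=1,\qquad\x\cdot n=\frac12(r^2+1-D^2).
\end{equation}
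The part with $\x\cdot n<0$ is $D-1\le r<\sqrt{D^2-1}$, and it makes up the fraction $(1-1/D)/2$ of the Euclidean area.

Take a smooth function $\eta(r)$ with $0\le\eta\le1$ and compact support in $(D-1,\sqrt{D^2-1})$, and define $\zeta$ by
\begin{equation}
\zeta'(r)=\frac{2r\eta(r)}{D^2-1-r^2},\qquad\zeta(\infty)=0 .
\end{equation}
This profile is smooth and compactly supported. Since $\zeta'\ge0$, it has $\C_{\rm SS}\le0$ everywhere. On $\Sigma$, however, $h_0+\partial_n\zeta=1-\eta$. As $\eta$ tends to $1$ throughout its interval, Eq.~(\ref{eq:Ccf}) gives
\begin{equation}
\C[\Sigma]\to\frac14\left(1-\frac1D\right),
\end{equation}
which is arbitrarily close to $1/4$ for large $D$. Since $\Sigma$ is round, $(\delta M/R)_{\rm com}\approx F\,\C[\Sigma]$.

Finally, for any $c\in[0,1/4)$, we can add to $\zeta'$ a smooth nonpositive bump, compactly supported in $r>D+1$, such that $\min(1+r\zeta')=\sqrt{1-2c}$. This makes $\C_{\max}=c$ and leaves $\nabla\zeta$ on $\Sigma$, and hence $\C[\Sigma]$, unchanged. The constant $1/4$ in Eqs.~(\ref{eq:dichotomy}) and (\ref{eq:sph}) therefore cannot be replaced by any smaller number.

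\end{document}
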